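\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\Mv}{\mathit{Mv}}
\newcommand{\wg}{\mathsf{wg}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\search}{\mathsf{search}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\med}{\mathsf{med}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Solving Mean-Payoff Games and Max-Norm Contractions\\
via Near-Quadratically Many Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Progress-measure algorithms solve a mean-payoff game by iterating a lift
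operator, for a number of rounds that can be proportional to the largest weight.
The polynomial algorithm found in 2026 uses only that this operator is
nonexpansive in the maximum norm, but its bounds have very high degree in the
dimension. We show that degree $2+\varepsilon$ suffices for the number of
evaluations. For every nonexpansive self-map of $[0,1]^n$, a deterministic
algorithm finds a $2^{-L}$-approximate fixpoint with
$n^{2+\varepsilon}\cdot L\cdot\mathrm{polylog}(nL)$ evaluations and
quasi-polynomial additional time. The earlier algorithms that use at most
quadratically many evaluations take exponential time. As an application, a
mean-payoff game with $n$ positions of positive weight is solved by that many
Dijkstra-like passes over its arena, with $L$ logarithmic in its size and weights.
\end{abstract}

\section{Introduction}

In a \emph{mean-payoff game}, two players move a token forever through a weighted
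graph. One tries to make the long-run average weight positive, and the other
tries to prevent this. Both have optimal positional strategies~\cite{EM79}, and
pseudo-polynomial algorithms go back to Zwick and Paterson~\cite{ZP96}. The
progress-measure algorithm of Brim \emph{et al.}~\cite{BCDGR11} applies a
\emph{lift operator} until it reaches a fixpoint. Benerecetti, Dell'Erba, and
Mogavero~\cite{BDM19} accelerated this iteration by means of quasi dominions.
Their worst-case bound on the number of rounds, like the classic one, is
quadratic in the number of positions and linear in the largest weight.

The linear dependence on the weights was removed in 2026. Quasi-polynomial
algorithms~\cite{OAI26a,SF26} were followed by a polynomial one, contained in
OpenAI's work on linear programming~\cite{OAI26b} and explained
in~\cite{Fea26,LXF26}. That algorithm solves a more general problem. Given a
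black-box map $F\colon[0,1]^n\to[0,1]^n$ that is nonexpansive in the maximum
norm, it finds a point $x$ with $\norm{F(x)-x}\le 2^{-L}$. Lift operators are
nonexpansive, and so are the operators of discounted and stochastic
games~\cite{Sha53}.

It remains to understand how fast the iteration of such an operator can be made
to converge. OpenAI's algorithm evaluates $F$ about $n^{60}L$ times, and
Comin~\cite{Com26} lowered the exponent to $38.5$. He also derives, from an
algorithm of Hajiaghayi and Mittal that we know only through his account, a
running time of degree $40$ in the number of positions of a parity game, with a
further factor linear in the number of priorities. On the other hand, Chen, Li,
and Yannakakis~\cite{CLY25} proved that $O(nL)$ evaluations carry enough
information. Their algorithm, as implemented in~\cite{CLY26}, and the algorithm
with $O(n^2L)$ evaluations of Feodorov and Haslebacher~\cite{FH26} both take
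exponential time.

We prove that a nearly quadratic number of evaluations can be attained in
quasi-polynomial time (Theorem~\ref{thm:fix}). The following table compares the
bounds, for $\log n\le L\le n^{O(1)}$ and any fixed $\varepsilon>0$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Algorithm & Evaluations & Additional time\\
\hline
Chen, Li, and Yannakakis~\cite{CLY25,CLY26} & $O(nL)$ & $(nL)^{O(n)}$\\
OpenAI~\cite{OAI26b} & $O(n^{60}L)$ & polynomial\\
Comin~\cite{Com26} & $O(n^{38.5}L)$ & polynomial\\
This article & $O(n^{2+\varepsilon}L)$ & $2^{\mathrm{polylog}(n)}$\\
\hline
\end{tabular}
\end{center}
To our knowledge, no subexponential algorithm was known whose number of
evaluations has a low degree. For a mean-payoff game with $m$ moves, $n$
positions of positive weight, and weights bounded by $W$, the classic cost
$O(mnW)$ becomes $mn^{2+\varepsilon}\log W$, up to polylogarithmic factors in $m$
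and $\log W$ and an additive quasi-polynomial term (Theorem~\ref{thm:game}).

This falls short of a low-degree bound on the \emph{running time} for arbitrary
games. The additional time is not polynomial, so the result saves time only when
one evaluation is expensive compared with the dimension. This is the case for a
large arena with few positive weights, or for a stochastic game with few states
and very large action sets.

The recursion we use is OpenAI's~\cite{OAI26b}. From that work we take the
balanced proposals, the feedback computed by a recursive call, the medians, the
thresholds defined by pivots, and the boosted distributions of the analysis.
Recursive feedback also appears in~\cite{SF26}, and the weight updates and the
boosting argument descend from~\cite{LW94,FS97}. In OpenAI's algorithm, a
hypothesis concerns a constant number of coordinates, and what is learned about it
is stored in a weight that is passed between calls. Larger hypotheses would make
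the recursion shallower. However, the analysis of the weights loses, at every
level, a factor that is exponential in the size of a hypothesis.

Our contribution is a different form of memory, which avoids this loss. No weight
is passed between calls. The calls share only an \emph{archive} of integers, namely
the coordinate differences tried so far, and each call builds its hypotheses from
short sums of archived numbers. If a call fails although almost all its children
succeed, then it has added to the archive a better approximation of some
difference between coordinates of the solution. An argument on the growth of balls
in graphs, akin to the analysis of greedy spanners~\cite{ADDJS93,HHT23}, shows
that this can happen only rarely. The cost of a level then becomes almost linear
in the size of a hypothesis, and hypotheses of polylogarithmic size give the
exponent $2+\varepsilon$. All proofs are in Appendix~\ref{app:proofs}.

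\section{Mean-Payoff Games}

Throughout, $\norm{\cdot}$ is the maximum norm and logarithms are binary. A map
$F$ is \emph{nonexpansive} if $\norm{F(x)-F(y)}\le\norm{x-y}$ for all $x,y$. It is
a \emph{$(1-\gamma)$-contraction} if $\norm{F(x)-F(y)}\le(1-\gamma)\norm{x-y}$
for all $x,y$.

A \emph{mean-payoff game} consists of a directed graph $(\Ps,\Mv)$ without sinks,
a partition of its positions between the players $\oplus$ and $\boxminus$, and
weights $\wg\colon\Ps\to\Z$. We write $N=|\Ps|$ and $m=|\Mv|$, and let $W\ge1$ be
an integer bound on the absolute weights. The owner of the current position
chooses the next move. Player $\oplus$ wins a play if the lower limit of its
average weights is positive, and $\boxminus$ wins otherwise.

A \emph{measure} is a function $\mu\colon\Ps\to[0,\infty]$. The \emph{lift
operator} is given by
\[
\lift(\mu)(v)=
\begin{cases}
\max_{u\in\Mv(v)}\max\{0,\mu(u)+\wg(v)\}, & \text{if $\oplus$ owns $v$};\\
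\min_{u\in\Mv(v)}\max\{0,\mu(u)+\wg(v)\}, & \text{otherwise}.
\end{cases}
\]
We use the following facts from~\cite{BCDGR11}, in the form given
in~\cite{BDM19}. The iterates of $\lift$ from the zero measure increase to its
least fixpoint $\mu^\star$, the \emph{least progress measure}. Its values lie in
$\{0,1,\ldots,NW\}\cup\{\infty\}$, and $\mu^\star(v)$ is finite exactly when
$\boxminus$ wins from $v$.

The positions of non-positive weight can be eliminated from this fixpoint
problem. Let $K$ be the set of positions of positive weight, and assume that
$n=|K|\ge1$.

\begin{definition}[Reduced Lift]
For $x\in[0,\infty)^K$, let $\overline{x}$ be the least measure that equals $x$ on
$K$ and satisfies $\overline{x}(v)=\lift(\overline{x})(v)$ for all $v\notin K$.
The \emph{reduced lift} $\Psi(x)$ is the restriction of $\lift(\overline{x})$ to
$K$.
\end{definition}

\begin{proposition}\label{prp:red}
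The maps $x\mapsto\overline{x}$ and $\Psi$ are monotone and nonexpansive, and
$\norm{\overline{x}}=\norm{x}$. Both can be evaluated with $O(m\log(2N))$
arithmetic operations.
\end{proposition}

As usual, a small discount turns the operator into a contraction while preserving
the solution.

\begin{proposition}\label{prp:rec}
Let $\gamma=1/(32N^2W)$. The map $(1-\gamma)\Psi$ is a $(1-\gamma)$-contraction of
$[0,W/\gamma]^K$ into itself. Let $x$ be a point of this cube within distance
$1/8$ of the fixpoint. Then $\mu^\star(v)=\infty$ if $\overline{x}(v)>NW+1/2$, and
otherwise $\mu^\star(v)$ is the integer nearest to $\overline{x}(v)$.
\end{proposition}

\section{Solving Mean-Payoff Games via Sign Queries}

A contraction moves a coordinate of largest error towards its fixpoint, but it may
move the other coordinates in either direction. We express this property in the
language of demands used in~\cite{OAI26b,LXF26}.

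Fix an integer $R\ge2$ and let $X=[0,R]^n$. A \emph{slot} is a pair
$s=(i,\sigma)$ with $1\le i\le n$ and $\sigma\in\{-1,+1\}$, and $S$ is the set of
the $2n$ slots. For a vector $x\in\mathbb{R}^n$, we write $x_s=\sigma x_i$. We
also use a dummy element $\bot$, with $x_\bot=0$ for every $x$, and put
$S_\bot=S\cup\{\bot\}$.

\begin{definition}[Sign Oracle]
A \emph{sign oracle} answers a query $x\in X$ with a vector $z\in\{-1,+1\}^n$ such
that $z_i=+1$ if $x_i=0$, and $z_i=-1$ if $x_i=R$. A \emph{demand} assigns an
integer $a_s\in[-2R,2R]$ to every slot, and $a_\bot=0$. The \emph{deficit} of
$s\in S_\bot$ at $x$ is $d_s(x)=a_s-x_s$, and we put $d(x)=\max_{s\in S}d_s(x)$.
The demand is \emph{consistent} with the oracle if, for every query $x$ with
answer $z$ and every slot $s$,
\[
d_s(x)=d(x)\ge0\quad\Longrightarrow\quad z_s=+1 .
\]
A point $x$ \emph{meets} the demand if $d(x)\le0$.
\end{definition}

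The task is to meet an unknown consistent demand. The next proposition is a
variant of the reductions in~\cite{LXF26,Com26}.

\begin{proposition}\label{prp:sgn}
Let $\gamma,\eta\in(0,1)$, let $G$ be a $(1-\gamma)$-contraction of $[0,1]^n$ into
itself, and let $R\ge2/(\gamma\eta)$. Answer a query $x$ with $z_i=+1$ if
$G(x/R)_i>x_i/R$ or $x_i=0$, and with $z_i=-1$ otherwise. This is a sign oracle.
It has a consistent demand such that, for every $x\in X$ meeting it, $x/R$ is
within distance $\eta$ of the fixpoint of $G$.
\end{proposition}

\section{Solving Mean-Payoff Games via Archives}\label{sec:arc}

Consider first the discounted operator of a cycle of length two,
\[
G(x_1,x_2)=\bigl(c_1+(1-\gamma)x_2,\;c_2+(1-\gamma)x_1\bigr).
\]
If $e$ is the fixpoint minus $x$, then
$G(x)-x=(e_1-e_2+\gamma e_2,\;e_2-e_1+\gamma e_1)$. As long as
$|e_1-e_2|>\gamma\norm{e}$, the two signs reveal only which error is larger. The
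difference between the two coordinates of the fixpoint must therefore be found
very precisely before the signs say anything about their common level. A recursive
algorithm cannot afford to find such differences again in every call. Ours records
every difference that it tries, without knowing which ones matter. A good record
can later be singled out with logarithmically many bits.

\subsection{The algorithm}

The algorithm depends on a power of two $B\ge16$, to be chosen later. Let $D$ be
the least odd integer with $(B/4)^{D/2}\ge2n$, and put
\[
b=8B,\qquad H=\lceil\log(2n+1)\rceil,\qquad \Lambda=\lceil\log(4R+1)\rceil,\qquad
T=264\,\Lambda H^2DB+1 .
\]
A call of depth $j\in\{0,\ldots,D\}$ receives the points $y^1,\ldots,y^j\in X$
proposed by its ancestors. We set $y^0=0$.

\begin{definition}[Archive]
An \emph{archive} is a finite set $A\subseteq\Z$ with $0\in A$ and $A=-A$. Its
\emph{candidates} are the integers
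\[
c_1+\cdots+c_{2H}+p\cdot2^f,
\]
where $c_1,\ldots,c_{2H}\in A$, and $p,f$ are integers with $|p|\le4bH$ and
$0\le f\le\Lambda$.
\end{definition}

\begin{definition}[Hypothesis]\label{def:hyp}
A \emph{hypothesis} $e$ for a call of depth $j<D$ consists of an index
$k\in\{0,\ldots,j\}$, a \emph{pivot} $s_0\in S_\bot$, slots $s_1,\ldots,s_b\in S$,
not necessarily distinct, and integers $\alpha_0=0,\alpha_1,\ldots,\alpha_b$. It is
\emph{supported} by an archive if there is a tree on $\{0,\ldots,b\}$ such that
$\alpha_l-\alpha_{l'}$ is a candidate for every edge $\{l,l'\}$. Its \emph{options}
at $y\in X$ have the values
\[
o_{e,0}(y)=-y^k_{s_0},\qquad o_{e,l}(y)=\alpha_l-y_{s_l}\quad(1\le l\le b).
\]
Given a \emph{feedback} $v\in\{-1,+1\}^n$, option $0$ pays $0$ and option $l\ge1$
pays $v_{s_l}$. The \emph{gain} $g_e(y,v)$ is the least payment among the options
of maximal value.
\end{definition}

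The number $\alpha_l$ is a guess for $a_{s_l}-a_{s_0}$. If all guesses are right,
the hypothesis predicts positive feedback on its slots of largest deficit. It
abstains when that deficit is below the deficit of the pivot at $y^k$.

Algorithm~\ref{alg} gives the recursive procedure. The symbol $\med$ denotes the
coordinatewise median of an odd number of points. The archive $A$ is a global
variable, while the set $\Hyp$ and the weights are local to a call. The solver
$\sol$ sets $A=\{0\}$, calls $\search()$ a total of $T$ times without resetting
$A$, and returns the median of the $T$ results.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\search(y^1,\ldots,y^j)$}\label{alg}
\lIf{$j=D$}{\Return $\med(y^1,\ldots,y^D)$}
$\Hyp\gets$ the hypotheses of depth $j$ supported by the current archive\;
$w_e\gets1$ for all $e\in\Hyp$\;
\For{$t=1,\ldots,r$}{
  $y\gets$ a minimizer over $X$ of
    $\Phi(y)=\sum_{e\in\Hyp}w_e\max_{l}o_{e,l}(y)$\;
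  add $\pm\lfloor y_s-y'_u\rfloor$ to $A$, for all $s,u\in S_\bot$ and
    $y'\in\{y^0,\ldots,y^j,y\}$\;\label{ln:arc}
  $x^t\gets\search(y^1,\ldots,y^j,y)$\;
  $z\gets$ the answer of the oracle at $x^t$\;
  for every $i$, set $v_i\gets\operatorname{sgn}(x^t_i-y_i)$ if $x^t_i\ne y_i$, and
    $v_i\gets z_i$ otherwise\;
  $w_e\gets w_e\cdot(1+g_e(y,v)/2)$ for all $e\in\Hyp$\;
}
\Return $\med(x^1,\ldots,x^r)$\;
\end{algorithm}

It remains to fix the number $r$ of \emph{rounds} of a call. The whole run has at
most $2Tr^D$ rounds, and each makes one query. Hence the archive never has more
than
\[
A(r)=1+4Tr^D(2n+1)^2(D+1)
\]
elements. A supported hypothesis is determined by its index, its pivot, its slots,
and a parent and a candidate for each vertex $1,\ldots,b$ of its tree. So $|\Hyp|$
is always at most
\[
E(r)=D\,(2n+1)^{b+1}\Bigl((b+1)\,A(r)^{2H}(8bH+1)(\Lambda+1)\Bigr)^b .
\]
We let $r$ be the least odd integer such that
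\begin{equation}\label{eq:r}
r\ge50B\qquad\text{and}\qquad r\ge8\log E(r).
\end{equation}
It exists because $\log E(r)$ grows only logarithmically with $r$.

\subsection{Successful calls}

Fix a consistent demand $a$ and a complete run of $\sol$. The notions introduced
from here on serve only the analysis. The three lemmas of this subsection adapt
the corresponding steps of~\cite{OAI26b}. The first says that the hypotheses cannot
gain collectively.

\begin{lemma}[Balance]\label{lmm:bal}
The total weight of the hypotheses of a call never increases. In particular, every
weight is always at most $2^{r/8}$.
\end{lemma}

The second says that a good answer from a child makes the feedback correct on
every slot of large deficit.

\begin{lemma}[Feedback]\label{lmm:fdb}
Consider a round with proposal $y$ and feedback $v$, whose child returns $x$. If
$\theta\ge0$ and $d(x)\le\theta$, then $v_s=+1$ for every slot $s$ with
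$d_s(y)\ge\theta$.
\end{lemma}

To say what is expected of a call, we define probability distributions
$\pi_1,\pi_2,\ldots$ on $S$ along each branch of the recursion, starting with the
uniform distribution $\pi_1$. Given $\pi_k$ and $y^k$, order the slots by
non-increasing deficit at $y^k$, breaking ties in a fixed way. In this order, lay
them out on $[0,1)$ as consecutive half-open intervals of lengths $\pi_k(s)$. For
$q\in[0,1)$, let $\sigma_k(q)$ be the slot whose interval contains $q$, and let
$t_k(q)$ be its deficit at $y^k$. The function $t_k$ is non-increasing, and
\begin{equation}\label{eq:qnt}
\pi_k\{s:d_s(y^k)>t_k(q)\}\;\le\;q\;\le\;\pi_k\{s:d_s(y^k)\ge t_k(q)\}.
\end{equation}
We obtain $\pi_{k+1}$ by multiplying by $B$ the mass of each slot with
$d_s(y^k)>t_k(1/B)$, and then normalizing. By~\eqref{eq:qnt}, the normalization
divides by a number in $[1,2)$. Thus $\pi_{k+1}$ depends only on $y^1,\ldots,y^k$,
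and
\begin{equation}\label{eq:mass}
\pi_{k+1}(s)\le B^k/(2n)\qquad\text{for all }s\in S\text{ and }k\ge0.
\end{equation}

\begin{definition}[Success]
Let $q_j=(D+j)/(2BD)$ for $0\le j\le D$. The \emph{target} of a call of depth $j$
is
\[
\theta=\max\{0,\;t_1(q_j),\ldots,t_j(q_j)\}.
\]
The call \emph{succeeds} if its result $x$ satisfies $d(x)\le\theta$, and
\emph{fails} otherwise. A call of depth $j<D$ is \emph{critical} if it fails and at
most $r/25$ of its $r$ children fail.
\end{definition}

A call of depth $0$ succeeds exactly when its result meets the demand. The numbers
$q_j$ increase from $1/(2B)$ to $1/B$. The gaps between them will allow us to choose
a pivot at random.

\begin{lemma}[Leaves]\label{lmm:lvs}
Every call of depth $D$ succeeds.
\end{lemma}

\subsection{The progress of the archive}

We measure what an archive knows about the demand by one graph for each scale.

\begin{definition}[Level and Growth]
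For an archive $A$ and $0\le\ell\le\Lambda$, let $G_\ell(A)$ be the undirected graph
on $S_\bot$ in which distinct $s,u$ are adjacent if $|a_s-a_u-c|<2^\ell$ for some
$c\in A$. The \emph{level} $\lev_A(s,u)$ is the least $\ell$ for which $s$ and $u$
are at distance at most $2H$ in $G_\ell(A)$.

Let $A$ and $A'$ be the archives at the start and at the end of a call. An element
$s\in S_\bot$ \emph{grows} in this call if, for some $0\le\ell<\Lambda$ and
$1\le i\le H$, the ball of radius $i$ around $s$ has at least $3/2$ times as many
vertices in $G_\ell(A')$ as in $G_\ell(A)$.
\end{definition}

Levels are well defined, since $0\in A$ and $|a_s-a_u|\le4R<2^\Lambda$ make
$G_\Lambda(A)$ complete. The next lemma provides a supported hypothesis that is
more accurate than the level on all pairs at once. It applies even when the pairs
have very different levels.

\begin{lemma}[Approximation]\label{lmm:apx}
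For every archive $A$, index $k$, pivot $s_0$, and slots $s_1,\ldots,s_b$, there is
a hypothesis with these data that is supported by $A$ and satisfies
\[
\bigl|(\alpha_l-\alpha_{l'})-(a_{s_l}-a_{s_{l'}})\bigr|
<2^{\lev_A(s_l,s_{l'})-1}\qquad\text{for all }0\le l,l'\le b .
\]
\end{lemma}

Such a hypothesis behaves like the one with exact guesses, unless a proposal falls
between a guessed difference and the true one. In that case the proposal is
archived, and it joins two vertices that were far apart. We charge this event to
one of the two vertices.

\begin{lemma}[Growth]\label{lmm:grw}
Let $A$ and $A'$ be the archives at the start and at the end of a call, and let
$\ell<\Lambda$. If $s$ and $u$ are at distance greater than $2H$ in $G_\ell(A)$ and
adjacent in $G_\ell(A')$, then $s$ or $u$ grows in the call. Moreover, each element
of $S_\bot$ grows in at most $2\Lambda H^2$ calls of any given depth.
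\end{lemma}

In a critical call, exact guesses on a random sample of slots would, with
probability at least $1/2$, earn more than Lemma~\ref{lmm:bal} allows. Such a sample
must contain an element that grows. Since the sample is spread over many slots,
either $\bot$ grows or many slots do. This yields the central estimate, which is
independent of the number of calls in the run.

\begin{lemma}[Critical Calls]\label{lmm:crt}
For $0\le j<D$, the run contains at most $66\,\Lambda H^2DB^{j+1}$ critical calls of
depth $j$.
\end{lemma}

This bound increases by a factor $B$ from one depth to the next, while the number
of calls increases by a factor $r\ge50B$. The failures are therefore too rare to
affect a majority of the calls of depth $0$.

\begin{theorem}[Correctness]\label{thm:cor}
For every power of two $B\ge16$, the result of $\sol$ meets every demand that is
consistent with the oracle.
\end{theorem}

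The depth $D$ is about $2\log_B n$, and $r$ exceeds $B$ only by a polylogarithmic
factor. If $B$ is a large power of that factor, then $r^D$ is close to $n^2$.

\begin{theorem}[Complexity]\label{thm:cmp}
Fix $\varepsilon\in(0,1]$ and let $\lambda=\lceil\log(4n\Lambda)\rceil$. There are a
constant $c=O(1/\varepsilon)$ and a choice of $B$ such that $\sol$ makes
$O(n^{2+\varepsilon}\Lambda\lambda^c)$ queries and $2^{O(\lambda^c)}$ further bit
operations. All queries can be taken to be dyadic points with $O(\Lambda+\log n)$
bits per coordinate.
\end{theorem}

Together with Proposition~\ref{prp:sgn}, this gives the main result.

\begin{theorem}[Nonexpansive Maps]\label{thm:fix}
For every $\varepsilon\in(0,1]$, there are a constant $c=O(1/\varepsilon)$ and a
deterministic algorithm with the following property. Given integers $n,L\ge1$ and
oracle access to a nonexpansive map $F\colon[0,1]^n\to[0,1]^n$, it returns a point
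$x$ with $\norm{F(x)-x}\le2^{-L}$, using
\[
O\bigl(n^{2+\varepsilon}\cdot L\cdot\log^c(2nL)\bigr)
\]
evaluations of $F$ and $2^{O(\log^c(2nL))}$ further bit operations.
\end{theorem}

The same bounds, with $L=\lceil\log(1/(\gamma\eta))\rceil$, hold for approximating
the fixpoint of a $(1-\gamma)$-contraction of the cube within $\eta$. This covers
the values of discounted stochastic games with $n$ states, whatever their action
sets are, provided the one-step operator can be evaluated. For the reduced lift, we
obtain an exact solution.

\begin{theorem}[Mean-Payoff Games]\label{thm:game}
Fix $\varepsilon\in(0,1]$. Consider a mean-payoff game with $N$ positions, $m$ moves,
absolute weights at most $W$, and $n\ge1$ positions of positive weight. Let
$L=\lceil\log(2NW)\rceil$. For a constant $c=O(1/\varepsilon)$, the least progress
measure and the winning regions can be computed deterministically with
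\[
O\bigl(m\log(2N)\cdot n^{2+\varepsilon}\cdot L\cdot\log^c(2nL)\bigr)
+2^{O(\log^c(2nL))}
\]
arithmetic operations.
\end{theorem}

The second term is $m^{o(1)}$ when, for instance, $\log n\le(\log m)^{1/(2c)}$ and
$L$ is polylogarithmic in $m$.

\section{Concluding Remarks}

The fixpoint problem behind mean-payoff, discounted, and stochastic games can be
solved with a nearly quadratic number of evaluations and without exponential
computation between them. The only information that has to survive a recursive
call, besides its result, is the list of the differences it has tried.

Two questions remain open. The first is whether the additional time can be made
polynomial. The only superpolynomial step is the minimization of $\Phi$, a sum over
tuples of polylogarithmically many slots. If the proposals could be computed in
almost linear time, mean-payoff games would be solvable in time
$mN^{2+\varepsilon}\log W$, up to lower-order factors. The second question is whether
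the exponent $2$ can be lowered to $1$ in quasi-polynomial time. It comes from
Lemma~\ref{lmm:lvs} alone: a median is wrong as soon as a majority of its arguments
are, which forces the depth $2\log_B n$ in place of $\log_B n$.

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prp:red}]
Start from the measure that equals $x$ on $K$ and $0$ elsewhere, and repeatedly
apply $\lift$ outside $K$. The resulting sequence is non-decreasing. It is bounded
by $\norm{x}$, because the weights outside $K$ are non-positive. By continuity and
monotonicity of $\lift$, its limit is $\overline{x}$. Each iterate is a monotone
nonexpansive function of $x$, and hence so are $\overline{x}$ and $\Psi(x)$.

To compute $\overline{x}$, we use Knuth's generalization of Dijkstra's
algorithm~\cite{Knu77}. Put each $v\in K$ into a priority queue with key $x(v)$.
Repeatedly extract a position $u$ of largest key $c$ and give it the value $c$. Then
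consider each predecessor $v$ of $u$ that has never been in the queue. Insert it with
key $\max\{0,c+\wg(v)\}$ if $\oplus$ owns it, or if $\boxminus$ owns it and all its
successors have now been extracted. Positions that are never inserted receive the
value $0$.

A newly inserted key is at most $c$, so the extracted keys are non-increasing. Thus
the first extracted successor of a position has the largest value among its
successors. If all its successors are extracted, the last one has the smallest
value. It follows that the computed measure satisfies the equations outside $K$ at
all inserted positions. It also satisfies them at the other positions: there, all
successors have value $0$ if $\oplus$ owns the position, and some successor does if
$\boxminus$ owns it. Finally, induction on the extraction order shows that the
computed values are lower bounds for every solution. So the computed measure is
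$\overline{x}$, and the cost is $O(m\log(2N))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:rec}]
By Proposition~\ref{prp:red}, $\norm{\Psi(x)}\le\norm{x}+W$. Since
$(1-\gamma)(W/\gamma+W)\le W/\gamma$, the map $(1-\gamma)\Psi$ is a
$(1-\gamma)$-contraction of the cube into itself. Let $x^\circ$ be its fixpoint and
put $\mu=\overline{x^\circ}$. If $y\le\mu^\star$ on $K$, then
$\overline{y}\le\mu^\star$, and so $(1-\gamma)\Psi(y)\le\mu^\star$ on $K$. Iterating
from $0$ gives $\mu\le\mu^\star$.

We claim that $\mu(v_0)\le NW+1$ implies $\mu^\star(v_0)\le\mu(v_0)+1/4$. Let
$\boxminus$ choose, at each of its positions, a successor that minimizes $\mu$, and
delete its other moves. Since $\lift(\mu)\le\mu/(1-\gamma)\le(1+2\gamma)\mu$, every
remaining move $(v,u)$ satisfies
\[
\mu(u)+\wg(v)\le\mu(v)+2\gamma\mu(v).
\]
If $\mu(v)\le3NW$, the last term is at most $1/(4N)$, and $\mu(u)\le\mu(v)+W+1$. By
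induction along simple paths, every position reachable from $v_0$ has measure at
most $NW+1+(N-1)(W+1)\le3NW$. Hence every reachable move satisfies
\[
\wg(v)\le\mu(v)-\mu(u)+1/(4N).
\]
Every reachable simple cycle thus has weight at most $1/4$, and therefore at most
$0$. Let the weight of a finite path be the sum of the weights of the sources of its
moves. After removing cycles, we see that every finite path from $v_0$ has weight at
most $\mu(v_0)+1/4$. By induction on $t$, the value of $\lift^t(0)$ at any position is
at most the largest weight of a path from it with at most $t$ of the remaining moves.
The claim follows.

If $\mu^\star(v)$ is finite, then $\mu(v)\le\mu^\star(v)\le NW$. The claim gives
$|\mu(v)-\mu^\star(v)|\le1/4$, so $|\overline{x}(v)-\mu^\star(v)|\le3/8$. If
$\mu^\star(v)=\infty$, the claim gives $\mu(v)>NW+1$, so $\overline{x}(v)>NW+1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:sgn}]
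Write $\xi=x/R$. Because $G$ maps into the cube, the answers satisfy the boundary
conditions of a sign oracle, and $z_s=+1$ whenever $G(\xi)_s>\xi_s$. Let $x^\circ$ be
the fixpoint of $G$, and define
\[
a_s=\lfloor R(x^\circ_s-\eta/2)\rfloor\in[-2R,2R].
\]
With $e_s=x^\circ_s-\xi_s$, we have $\norm{x^\circ-\xi}=\max_{s\in S}e_s$ and
\[
R(e_s-\eta/2)-1<d_s(x)\le R(e_s-\eta/2).
\]
Suppose that $d_s(x)=d(x)\ge0$. Then $e_s\ge\eta/2$ and
$\norm{x^\circ-\xi}\le e_s+1/R$. Consequently,
\[
G(\xi)_s-\xi_s\ge e_s-(1-\gamma)(e_s+1/R)\ge\gamma\eta/2-(1-\gamma)/R>0 ,
\]
which proves consistency. If $d(x)\le0$, then $e_s<\eta/2+1/R\le\eta$ for every slot
$s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:bal}]
All proposals and results lie in $X$. By the boundary conditions on the oracle,
$y_i=0$ implies $v_i=+1$, and $y_i=R$ implies $v_i=-1$. So $v$ is a feasible direction
at $y$. In this direction, the derivative of each option is the negative of its
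payment. The one-sided derivative of $\max_l o_{e,l}$ is therefore $-g_e(y,v)$. Since
$y$ minimizes $\Phi$ over $X$, we get $\sum_e w_e\,g_e(y,v)\le0$, and the update does
not increase the total weight. The weights are positive, and their initial total is
$|\Hyp|\le E(r)\le2^{r/8}$ by~\eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:fdb}]
From $d_s(x)\le\theta\le d_s(y)$ we get $x_s\ge y_s$. If $x_s>y_s$, then $v_s=+1$ by
definition. If $x_s=y_s$, then $d_s(x)=\theta=d(x)\ge0$, and consistency gives
$v_s=z_s=+1$.
\end{proof}

We shall use the following property of medians. The deficit of a slot at the median
of an odd number of points is the median of its deficits at those points. Thus, if
the former exceeds $\theta$, so do more than half of the latter.

\begin{proof}[Proof of Lemma~\ref{lmm:lvs}]
Suppose that the deficit of a slot $s$ at $\med(y^1,\ldots,y^D)$ exceeds the target.
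Since $q_D=1/B$, we have $d_s(y^k)>t_k(1/B)$ for more than $D/2$ indices $k$. The mass
of $s$ is multiplied by $B$ at each of them, and each of the $D$ normalizations
divides it by less than $2$. Hence
\[
\pi_{D+1}(s)>\frac{B^{D/2}}{2^D\cdot2n}=\frac{(B/4)^{D/2}}{2n}\ge1,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:apx}]
Give each edge $\{l,l'\}$ of the complete graph on $\{0,\ldots,b\}$ the length
$\lev_A(s_l,s_{l'})$. Take a minimum spanning tree and root it at $0$.

Consider a vertex $l$ with parent $l'$, and let $\ell$ be the length of their edge.
There is a path with at most $2H$ edges from $s_l$ to $s_{l'}$ in $G_\ell(A)$. Summing
the archived numbers that witness its edges, and padding with zeros, we obtain a sum
$c$ of $2H$ elements of $A$ such that the integer
\[
\Delta=a_{s_l}-a_{s_{l'}}-c
\]
satisfies $|\Delta|\le2H\cdot2^\ell$. As $2b$ is a power of two, we can define an
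integer $f\in[0,\Lambda]$ by $2^f=\max\{1,2^\ell/(2b)\}$. Let $p$ be $\Delta/2^f$
rounded towards zero. Then $|p|\le4bH$, so $c+p2^f$ is a candidate. Set
$\alpha_l=\alpha_{l'}+c+p2^f$. The error $|\Delta-p2^f|$ on this edge is zero if
$f=0$, and less than $2^f$ otherwise. In both cases it is less than $2^\ell/(2b)$.

This defines a supported hypothesis. For arbitrary $l\ne l'$, the tree path between
them has at most $b$ edges. By minimality of the tree, each of them has length at most
$\ell=\lev_A(s_l,s_{l'})$. The errors along the path thus add up to less than
$b\cdot2^\ell/(2b)=2^{\ell-1}$. For $l=l'$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:grw}]
Let $\beta_s(i)$ and $\beta_u(i)$ be the sizes of the balls of radius $i$ around $s$
and $u$ in $G_\ell(A)$. Their product is $1$ for $i=0$, and at most
$(2n+1)^2\le4^H$ for $i=H$. So there is an $i$ with $0\le i<H$ and
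\[
\beta_s(i+1)\,\beta_u(i+1)\le4\,\beta_s(i)\,\beta_u(i).
\]
It follows that $\beta_s(i+1)\le2\beta_u(i)$ or $\beta_u(i+1)\le2\beta_s(i)$. By
symmetry, assume the former. In $G_\ell(A)$, the ball of radius $i+1$ around $s$ and
the ball of radius $i$ around $u$ are disjoint, since $2i+1<2H$. Both are contained in
the ball of radius $i+1$ around $s$ in $G_\ell(A')$. That ball therefore has at least
$\beta_s(i+1)+\beta_u(i)\ge\frac32\beta_s(i+1)$ vertices, and $s$ grows.

For the second statement, note that the archive only increases, so no ball ever
shrinks. Calls of the same depth occupy disjoint intervals of time. The size of a ball
lies between $1$ and $2^H$, so it can be multiplied by at least $3/2$ in at most $2H$
such calls. There are $\Lambda H$ choices of the scale and the radius.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:crt}]
Fix a critical call of depth $j$, with arguments $y^1,\ldots,y^j$ and target $\theta$.
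Let $A$ and $A'$ be the archives at its start and at its end. Put
\[
\theta^-=\max\{0,\;t_1(q_{j+1}),\ldots,t_j(q_{j+1})\}\le\theta .
\]
The distribution $\pi_{j+1}$ is the same in all rounds of the call. For a round with
proposal $y$, let $t(y)$ be the value of $t_{j+1}(q_{j+1})$ for $y^{j+1}=y$. The child
of this round has target $\max\{\theta^-,t(y)\}$. Call the round \emph{high} if
$t(y)>\theta$. If a round is not high and its child succeeds, then the result $x$ of
the child satisfies $d(x)\le\theta$. Since the call fails, the property of medians
shows that more than $r/2$ rounds are high or have a failing child.

\smallskip\noindent\emph{A random sample.}
The run stays fixed, and we choose the data of a hypothesis at random. If
$\theta^-=0$, take $k=0$ and $s_0=\bot$. Otherwise, fix $k\in\{1,\ldots,j\}$ with
$t_k(q_{j+1})=\theta^-$, draw $q$ uniformly from $[q_j,q_{j+1}]$, and take
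$s_0=\sigma_k(q)$. In both cases, the number $\tau=d_{s_0}(y^k)$ satisfies
\begin{equation}\label{eq:tau}
\theta^-\le\tau\le\theta .
\end{equation}
Draw $s_1,\ldots,s_b$ independently from $\pi_{j+1}$. Since $q_{j+1}-q_j=1/(2BD)$,
inequality~\eqref{eq:mass} gives
\begin{equation}\label{eq:spread}
\Pr[s_l=s]\le DB^j/n\qquad\text{for all }0\le l\le b\text{ and }s\in S .
\end{equation}
Say that the sample \emph{misses} a round with proposal $y$ if $d_{s_l}(y)<t(y)$ for
all $l\ge1$. By~\eqref{eq:qnt}, this has probability at most
$(1-1/(2B))^{8B}\le\exp(-4)<1/50$. By Markov's inequality, with probability at least
$1/2$ the sample misses at most $r/25$ rounds. Call such a sample \emph{good}.

\smallskip\noindent\emph{Exact guesses earn too much.}
Fix a good sample, and let $e^\star$ be the hypothesis with these data and
$\alpha_l=a_{s_l}-a_{s_0}$. It need not belong to $\Hyp$, but its gains are defined.
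Up to the common additive constant $-a_{s_0}$, its options have the values
$\tau,d_{s_1}(y),\ldots,d_{s_b}(y)$.

Consider a round that is not missed and whose child succeeds. Let
$M=\max_{l\ge1}d_{s_l}(y)$, so that $M\ge t(y)$. If $M<\tau$, the gain of $e^\star$ is
$0$. If $M\ge\tau$, then~\eqref{eq:tau} shows that $M$ is at least the target of the
child. By Lemma~\ref{lmm:fdb}, every option $l\ge1$ of maximal value then pays $+1$.
So the gain is at least $0$, and it equals $1$ if $M>\tau$. The latter holds in a high
round, where $M\ge t(y)>\theta\ge\tau$.

At most $2r/25=0.08r$ rounds are missed or have a failing child. Thus the gain of
$e^\star$ is $+1$ in at least $0.42r$ rounds, and $-1$ in at most $0.08r$ rounds. As
$\log(3/2)>0.58$, we obtain
\[
\prod_{\text{rounds}}\bigl(1+g_{e^\star}(y,v)/2\bigr)
\ge(3/2)^{0.42r}\cdot2^{-0.08r}>2^{r/8}.
\]

\smallskip\noindent\emph{A good sample contains an element that grows.}
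Let $e\in\Hyp$ be the hypothesis that Lemma~\ref{lmm:apx} provides for the same data
and the archive $A$, and let $\alpha_0,\ldots,\alpha_b$ now denote its guesses. By
Lemma~\ref{lmm:bal}, its final weight is at most $2^{r/8}$. So $e$ and $e^\star$ have
different gains in some round, with proposal $y$. In that round their sets of maximal
options differ. Hence there are indices $l>l'$ for which the two numbers
\begin{align*}
o_{e,l}(y)-o_{e,l'}(y)&=(\alpha_l-\alpha_{l'})-c,\\
o_{e^\star,l}(y)-o_{e^\star,l'}(y)&=(a_{s_l}-a_{s_{l'}})-c
\end{align*}
have different signs in $\{-1,0,+1\}$. Here $c=y_{s_l}-y'_{s_{l'}}$, with $y'=y^k$ if
$l'=0$, and $y'=y$ otherwise. The integers $\alpha_l-\alpha_{l'}$ and
$a_{s_l}-a_{s_{l'}}$ are therefore distinct, and $c$ lies in the closed interval between
them. So does $\lfloor c\rfloor$, which is added to the archive in this round.

Let $\ell=\lev_A(s_l,s_{l'})$. By Lemma~\ref{lmm:apx}, the two integers differ by less
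than $2^{\ell-1}$. As they are distinct, $\ell\ge2$. Moreover,
\[
\bigl|a_{s_l}-a_{s_{l'}}-\lfloor c\rfloor\bigr|<2^{\ell-1}.
\]
By the definition of the level, $s_l$ and $s_{l'}$ are at distance greater than $2H$ in
$G_{\ell-1}(A)$. By the last inequality, they are adjacent in $G_{\ell-1}(A')$.
Lemma~\ref{lmm:grw} shows that one of them grows in the call.

\smallskip\noindent\emph{Counting.}
Put $\Gamma=2\Lambda H^2$. By Lemma~\ref{lmm:grw}, the element $\bot$ grows in at most
$\Gamma$ calls of depth $j$. In any other critical call of depth $j$, the sample contains
a growing slot with probability at least $1/2$. By~\eqref{eq:spread} and the union
bound, at least $n/(2(b+1)DB^j)$ slots grow in such a call. Each of the $2n$ slots grows
in at most $\Gamma$ calls of depth $j$. The number of critical calls of this depth is
therefore at most
\[
\Gamma+4(b+1)DB^j\,\Gamma\;\le\;33\,DB^{j+1}\,\Gamma ,
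\]
where we used $b=8B$ and $B\ge16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
Fix a consistent demand, and let $f_j$ be the number of failing calls of depth $j$. By
Lemma~\ref{lmm:lvs}, $f_D=0$. A failing call of depth $j<D$ is critical or has more than
$r/25\ge2B$ failing children. Lemma~\ref{lmm:crt} therefore gives
\[
f_j\le66\,\Lambda H^2DB^{j+1}+\frac{f_{j+1}}{2B}.
\]
Unrolling this inequality, we get
\[
f_0\le66\,\Lambda H^2DB\sum_{j\ge0}2^{-j}=132\,\Lambda H^2DB<T/2 .
\]
So more than half of the $T$ calls of depth $0$ return a point that meets the demand. By
the property of medians, the result of $\sol$ meets it too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cmp}]
\emph{Queries.}
We have $D\le2\log(2n)/\log(B/4)+2$, so both $D$ and $H$ are $O(\lambda)$. For every
$r\ge B$, this gives $\log A(r)=O(\lambda\log r)$ and
$\log E(r)=O(B\lambda^2\log r)$, with absolute constants. The least odd solution
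of~\eqref{eq:r} thus satisfies
\[
r=O\bigl(B\lambda^2\log(B\lambda)\bigr).
\]
Let $B$ be the least power of two with $B/4\ge(c_1\lambda/\varepsilon)^{6/\varepsilon}$,
where $c_1\ge1$ is an absolute constant. Then $B\ge16$ and
$\log(B\lambda)=O(c_1\lambda/\varepsilon^2)$. If $c_1$ is large enough,
\[
\frac{r}{B/4}=O\bigl(c_1\lambda^3/\varepsilon^2\bigr)
\le(c_1\lambda/\varepsilon)^3\le(B/4)^{\varepsilon/2}.
\]
Hence $r\le(B/4)^{1+\varepsilon/2}$, and
\[
r^D\le r^2\cdot r^{2\log(2n)/\log(B/4)}\le r^2(2n)^{2+\varepsilon}.
\]
For fixed $\varepsilon$, both $r$ and $T/\Lambda$ are $O(\lambda^{O(1/\varepsilon)})$. The
bound $2Tr^D$ on the number of queries is therefore of the claimed form.

\smallskip\noindent\emph{Proposals.}
We compute each proposal from an optimal vertex of the linear program
\[
\text{minimize }\sum_{e\in\Hyp}w_eU_e\quad\text{subject to}\quad y\in X,\quad
U_e\ge o_{e,l}(y)\quad(e\in\Hyp,\ 0\le l\le b).
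\]
We claim that a call of depth $j$ then proposes only points of $2^{-j-1}\Z^n$. Assume
inductively that $y^0,\ldots,y^j\in2^{-j}\Z^n$. At a vertex, each $U_e$ equals the value
of some option. After eliminating these variables, $y$ is the unique solution of a
system of equations of the forms $\pm y_i\pm y_{i'}=c$ and $\pm y_i=c$, with
$c\in2^{-j}\Z$. View the equations of the first form as the edges of a graph on the
coordinates, possibly with loops. Within a connected component, all coordinates agree up
to sign modulo $2^{-j}\Z$. By uniqueness, either an equation of the second form fixes one
of them, or a cycle fixes twice one of them to an element of $2^{-j}\Z$. The claim
follows. Medians preserve denominators, so every query lies in $X\cap2^{-D}\Z^n$.

\smallskip\noindent\emph{Time.}
The supported hypotheses can be listed from their at most $E(r)\le2^{r/8}$ descriptions.
Their guesses have $O(\Lambda+\log(bH))$ bits, and their weights have $O(r)$ bits. The
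numbers $n$ and $\Lambda$, the size of the archive, and the number of rounds are all at
most $E(r)$. An optimal vertex of a linear program can be found in polynomial time. The
whole run therefore takes $2^{O(r)}=2^{O(\lambda^c)}$ bit operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
Let $\gamma=\eta=2^{-L-2}$, $G=(1-\gamma)F$, and $R=2^{2L+5}$, so that $\Lambda=O(L)$. Run
$\sol$ on the oracle of Proposition~\ref{prp:sgn}. Each query costs one evaluation of
$F$. By Theorem~\ref{thm:cor}, the result divided by $R$ is a point $x$ within distance
$\eta$ of the fixpoint of $G$. Then
\[
\norm{F(x)-x}\le\gamma+\norm{G(x)-x}\le\gamma+2\eta\le2^{-L}.
\]
The bounds follow from Theorem~\ref{thm:cmp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Take $\gamma$ as in Proposition~\ref{prp:rec}, and put $M=W/\gamma$ and $\eta=1/(8M)$. The
map $G(\xi)=(1-\gamma)\Psi(M\xi)/M$ is a $(1-\gamma)$-contraction of $[0,1]^K$ into itself.
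Let $R$ be the least power of two with $R\ge2/(\gamma\eta)$, so that $\Lambda=O(L)$. By
Proposition~\ref{prp:sgn} and Theorem~\ref{thm:cor}, the solver yields a point within
distance $1/8$ of the fixpoint of $(1-\gamma)\Psi$. From this point,
Proposition~\ref{prp:rec} recovers $\mu^\star$, and hence the winning regions. By
Proposition~\ref{prp:red}, each query and the final recovery take $O(m\log(2N))$
arithmetic operations. Theorem~\ref{thm:cmp} gives the total cost.
\end{proof}

\end{document}
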